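\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{babel}

\newtheorem{lemma1}{}[section]
\newenvironment{lemma}{\begin{lemma1}{\bf Lemma.}}{\end{lemma1}}
\newenvironment{theorem}{\begin{lemma1}{\bf Theorem.}}{\end{lemma1}}
\newenvironment{corollary}{\begin{lemma1}{\bf Corollary.}}{\end{lemma1}}
\newenvironment{remark}{\begin{lemma1}{\bf Remark.}\rm}{\end{lemma1}}
\newenvironment{definition}{\begin{lemma1}{\bf Definition.}}{\end{lemma1}}
\newenvironment{problem}{\begin{lemma1}{\bf Problem.}}{\end{lemma1}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fsl}{\mathfrak{sl}}
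\newcommand{\id}{{\rm id}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}

\title{A van de Ven theorem for rational homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the normal sequence of a submanifold $M \subset G/P$ splits compatibly with the natural filtration of the tangent bundle. We show that $M$ is a section of a homogeneous fibration on an orbit of a reductive subgroup of $G$, taken from a finite list. Without the compatibility this is false: we construct totally geodesic projective spaces in flag manifolds whose moduli contain the moduli of skew-symmetric forms.
\end{abstract}

\maketitle

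\section{Introduction}

A submanifold $M$ of a complex manifold $X$ is {\em normal split} if there is a morphism $s: T_X \otimes \sO_M \rightarrow T_M$ that splits the sequence
$$
0 \rightarrow T_M \rightarrow T_X \otimes \sO_M \rightarrow N_{M/X} \rightarrow 0.
$$
Van de Ven proved that in $\PP^n$ only the linear subspaces have this property \cite{vdV59}. Floris and H\"oring asked for the corresponding statement in an arbitrary rational homogeneous space.

\begin{problem} \label{problem} {\rm \cite[Problem 1.1]{FH22}}
Given $X=G/P$, determine its normal split submanifolds, both as abstract varieties and with their embedding.
\end{problem}

They showed that $M$ is always rational homogeneous \cite[Thm.1.2]{FH22}. If $X$ is irreducible Hermitian symmetric, then $M$ is Hermitian symmetric by a theorem of Ding \cite{Din22}. The embedding has been determined when $X$ is a quadric and $\dim M \geq 2$ \cite[Thm.4.7]{Jah05}, and when $M$ is a divisor \cite{FH24}. These results led to the hope, expressed in \cite{FH24}, that a classification exists in general.

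We study this problem in all Lie types and all codimensions. The answer depends on a structure that is trivial on $\PP^n$. Choose a cocharacter $\lambda: \C^* \rightarrow G$ whose associated parabolic subgroup $P(\lambda)$ is $P$. Its weights on $\fg/\mathfrak{p}$ define a $G$-invariant filtration
$$
0=T_X^0 \subset T_X^1 \subset \dots \subset T_X^d = T_X.
$$
For the usual choice, where the simple roots have weight $0$ or $1$, this is the Tanaka filtration, but any $\lambda$ is allowed. We call a splitting $s$ {\em filtered} if $s(T_X^j \otimes \sO_M) \subset T_X^j \otimes \sO_M$ for all $j$. For example, the fixed components of a reductive subgroup of $G$ have a filtered splitting. Group theory provides the following models.

\begin{definition} \label{definition-standard}
A graded orbit is a subvariety $Z = K \cdot gP \subset X$, where $K \subset G$ is a connected reductive subgroup containing $g \lambda g^{-1}$. Thus $Z \simeq K/P_K$ with $P_K$ parabolic.

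A submanifold $M \subset X$ is standard if it is the image of a section of a projection $Z = K/P_K \rightarrow K/Q$, where $Z$ is a graded orbit and $P_K \subset Q \subset K$. We then denote by $r: Z \rightarrow K/Q \simeq M$ the induced retraction.
\end{definition}

Up to the action of $G$ there are finitely many graded orbits, and all standard submanifolds are normal split (Lemma \ref{lemma-orbits}). Our main result is a converse.

\begin{theorem} \label{theorem-main}
Let $X=G/P$ be a rational homogeneous space, and let $M \subset X$ be a submanifold. The following are equivalent:
\begin{enumerate}[\rm (a)]
\item the normal sequence of $M$ has a filtered splitting;
\item $M$ is standard, and along $M$ the tangent map of the retraction $r$ sends $T_Z \cap T_X^j$ into $T_X^j$ for all $j$.
\end{enumerate}
\end{theorem}

This answers both parts of Problem \ref{problem} for filtered splittings. Note that it produces a subgroup of $G$ that acts transitively on the abstract variety $M$, although the stabiliser of $M$ in $G$ can be finite. The graded orbits in $\PP^n$ are smooth cones, hence linear, so we recover van de Ven's theorem. In two natural situations the condition on the filtration is automatic.

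\begin{corollary} \label{corollary-horizontal}
Let $M \subset G/P$ be a submanifold that is tangent to $T_X^1$. Then $M$ is normal split if and only if it is the graph of a morphism $Z_1 \rightarrow Z_2$, where $Z_1 \times Z_2 \subset X$ is a graded orbit and $Z_1$ is Hermitian symmetric.
\end{corollary}

Here $Z_2$ may be a point. If $X$ is Hermitian symmetric we can take $T_X^1=T_X$, so the corollary describes all the embeddings in the setting of \cite{Din22}. The second case is a holomorphic analogue of Gray's theorem on quaternionic submanifolds \cite{Gra69}.

\begin{corollary} \label{corollary-contact}
Let $X$ be the adjoint variety of a simple group $G$, and let $M \subset X$ be a submanifold on which the contact form restricts to a contact form. Then $M$ is the adjoint variety of a simple subgroup of $G$.
\end{corollary}

We do not obtain a list of all the normal split submanifolds. Our second theorem explains why: such a list would have to contain a classification of skew-symmetric forms of any degree, even if one restricts to totally geodesic projective spaces.

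\begin{theorem} \label{theorem-moduli}
Let $3 \leq k \leq n/2$, set $e=\binom{n}{k-1}$ and $N=\binom{n+1}{k}-1$, and let $X$ be the variety of flags $V_{e-1} \subset V_e \subset \C^N$. To every point
$$
[w] \in {\bf P}(\textstyle\bigwedge^k \C^{n+1}) \git \SL_{n+1}
$$
one can associate a submanifold $\PP^n \simeq M_w \subset X$ with the following properties:
\begin{enumerate}[\rm (1)]
\item $M_w$ is normal split, and totally geodesic for a K\"ahler--Einstein metric;
\item $M_w$ is not standard, and it lies in no graded orbit other than $X$;
\item if $[w] \neq [w']$, no automorphism of $X$ maps $M_w$ onto $M_{w'}$.
\end{enumerate}
\end{theorem}

The quotient has dimension at least $\binom{n+1}{k}-(n+1)^2$. The same moduli appear in spaces of Picard number one (Remark \ref{remark-picard}).

Let us outline the proof of Theorem \ref{theorem-main}. As in \cite{Din22}, the splitting gives a linear map $a: \fg \rightarrow H^0(M,T_M)$. It does not respect Lie brackets, so there is no obvious candidate for the group $K$. We find $K$ as the stabiliser of a degeneration of $a$, after letting vector fields act on $H^0(M,-K_M)$. Two facts make this work. First, every degeneration of $a$ still generates $T_M$, because a splitting passes to the limit along any curve (Lemma \ref{lemma-limits}). Second, a filtered splitting respects weighted orders of vanishing, so each point of $M$ yields a cocharacter along which $a$ has a limit (Lemma \ref{lemma-weights}). Luna's slice theorem then moves all these cocharacters into a single reductive group. This last step is modelled on the theory of minimal reductive reductions of principal bundles, due to Bogomolov and O'Sullivan (see \cite{OSu15}).

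\section{Notation and basic facts}

The ground field is $\C$. Submanifolds are closed, connected and of positive dimension, and $\tau_f$ is the tangent map of a morphism $f$. We write $\PP(V)$ for the space of hyperplanes and ${\bf P}(V)$ for the space of lines in a vector space $V$. For a cocharacter $\chi$ of a connected reductive group, $P(\chi)$ is the parabolic subgroup of those $g$ for which $\lim_{t \to 0} \chi(t) g \chi(t)^{-1}$ exists.

Let $G$ be connected and semisimple, and let $X=G/P$ with $P=P(\lambda)$. We regard elements of $\fg$ as vector fields on $X$. For $x \in X$ set
$$
\Lambda_x = \{ g \lambda g^{-1} \ | \ gP=x \}.
$$
An element $\mu \in \Lambda_x$ determines $x$, since $P(\mu)$ is the stabiliser of $x$. The sum $F_x^j \subset \fg$ of the weight spaces of $\mu$ of weight at least $j$ depends only on $x$. We obtain subbundles $F^j \subset \fg \otimes \sO_X$ such that
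$$
T_X = (\fg \otimes \sO_X)/F^0, \qquad T_X^j = F^{-j}/F^0 \quad (j \geq 0).
$$
Since $[F_x^{-j},F_x^l] \subset F_x^{l-j}$, the derivative of a local section of $F^l$ along a local section $\eta$ of $T_X^j$ lies in $F^{l-j}$. Dually, if $A^l \subset \fg^* \otimes \sO_X$ is the annihilator of $F^{1-l}$, then
\begin{equation} \label{transversality}
\partial_\eta A^l \subset A^{l-j}.
\end{equation}

\begin{lemma} \label{lemma-orbits}
There are finitely many graded orbits up to the action of $G$. Every graded orbit has a filtered splitting, and every standard submanifold is normal split.
\end{lemma}

\begin{proof}
Let $Z=K \cdot x$, where $K$ contains $\mu \in \Lambda_x$. Then $Z$ is an orbit of the derived group $K'$, and $G$ has finitely many conjugacy classes of connected semisimple subgroups \cite{Dyn52}. Once $K'$ is fixed, we can conjugate $\mu$ into a given maximal torus of its normaliser. This torus contains finitely many conjugates of $\lambda$, which proves the first claim.

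The Killing form gives a $K$-stable decomposition $\fg = \fk \oplus \fk^\perp$. For every $z \in Z$ the group $K$ contains an element of $\Lambda_z$, so the projection $\fg \rightarrow \fk$ preserves all the $F_z^j$. Hence it induces a filtered splitting
\begin{equation} \label{splitting-orbit}
s_Z: T_X \otimes \sO_Z \rightarrow T_Z.
\end{equation}
If $M \subset Z$ is standard, then $\tau_r \circ s_Z$ is a splitting for $M$.
\end{proof}

\begin{lemma} \label{lemma-luna}
Let $\VV$ be a finite-dimensional representation of a connected reductive group $\Gamma$, and let $a \in \VV$. There is a point $b \in \overline{\Gamma a}$, with reductive stabiliser, that has the following property: if $\chi$ is a cocharacter of $\Gamma$ such that $\lim_{t \to 0} \chi(t) a$ exists, then a $P(\chi)$-conjugate of $\chi$ fixes $b$.
\end{lemma}

\begin{proof}
The variety $\overline{\Gamma a}$ contains a unique closed orbit $O$, and by Luna's slice theorem there is a $\Gamma$-equivariant retraction $\overline{\Gamma a} \rightarrow O$ \cite[III.1]{Lun73}. Let $b$ be the image of $a$. Its stabiliser is reductive because $O$ is affine.

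If $\lim \chi(t)a$ exists, then $\lim \chi(t) b$ exists and lies in $\Gamma b$. By \cite[Thm.3.3]{BMRT13} such a limit equals $ub$ for some $u$ in the unipotent radical of $P(\chi)$. The limit is fixed by $\chi$, so $u^{-1} \chi u$ fixes $b$.
\end{proof}

\section{Invariant theory of the splitting map}

In this section $M \subset X$ is a submanifold with a splitting $s$. By \cite[Thm.1.2]{FH22} it is rational homogeneous. The group $H=\Aut^\circ(M)$ is therefore semisimple, and $-K_M$ is very ample. Set
$$
R = H^0(M,-K_M),
$$
so that $M \subset \PP(R)$ and $H \subset \GL(R)$. The Lie derivative identifies $\fh = H^0(M,T_M)$ with the Lie algebra of $H$, as a subspace of $\End(R)$. Our object of study is the linear map
$$
a: \fg \rightarrow \fh, \qquad \xi \mapsto s(\xi|_M).
$$
The group $\Gamma = G \times \GL(R)$ acts on $\VV = \Hom(\fg, \End(R))$ by
$$
((g,\gamma) b)(\xi) = \gamma \, b(\Ad(g)^{-1} \xi) \, \gamma^{-1},
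$$
and the subgroup $G \times H$ preserves $\Hom(\fg,\fh)$.

We say that $b \in \Hom(\fg,\fh)$ is {\em generating} if the vector fields in $b(\fg)$ span $T_M$ at every point. In this case the smallest algebraic subgroup of $H$ whose Lie algebra contains $b(\fg)$ is transitive on $M$. Its radical has a fixed point and thus acts trivially, so this subgroup is semisimple. By the Borel--Weil theorem it acts irreducibly on $R$, and $M$ is its only closed orbit in $\PP(R)$. Hence, for a generating $b$:
\begin{equation} \label{irreducible}
\begin{array}{l}
b(\fg) \mbox{ acts irreducibly on } R, \mbox{ and} \\
\mbox{every } \gamma \in \GL(R) \mbox{ that normalises } b(\fg) \mbox{ preserves } M \subset \PP(R).
\end{array}
\end{equation}

The next two lemmas hold for an arbitrary splitting.

\begin{lemma} \label{lemma-limits}
Every point $b$ in the closure of $(G \times H) a$ is generating.
\end{lemma}

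\begin{proof}
Let $\Sigma$ be the set of triples $(c,v,u)$, where $c \in \Hom(\fg,\fh)$ and $v \in T_{M,m}$, $u \in T_{X,x}$ are tangent vectors at arbitrary points, such that
$$
\xi(x)=u \ \Longrightarrow \ c(\xi)(m)=v \qquad \mbox{for all } \xi \in \fg.
$$
The evaluation $X \times \fg \rightarrow T_X$ is a surjective map of vector bundles. In particular it is open, so $\Sigma$ is closed. Clearly $\Sigma$ is stable under $G \times H$ and contains $(a,v,v)$ for every tangent vector $v$ of $M$. Given $0 \neq v \in T_{M,m}$, it is enough to find some $u$ with $(b,v,u) \in \Sigma$.

Choose a smooth pointed curve $(T,0)$ and a morphism $t \mapsto (g_t,h_t)$ from $T \setminus \{0\}$ to $G \times H$ such that $b_t = (g_t,h_t)a$ tends to $b$. Choose also a smooth locally closed curve $C \subset M$ passing through $m$ with tangent $v$. For $t \neq 0$ the map
$$
f_t: C \rightarrow X, \qquad y \mapsto g_t (h_t^{-1} y)
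$$
satisfies $(b_t,v',\tau_{f_t}(v')) \in \Sigma$ for every vector $v'$ tangent to $C$.

Since $X$ is projective, these maps extend to a morphism on the smooth surface $T \times C$ minus finitely many points of $\{0\} \times C$. Its restriction to $\{0\} \times C$ extends in turn to a morphism $f_0: C \rightarrow X$. As $\Sigma$ is closed, we have $(b,v',\tau_{f_0}(v')) \in \Sigma$ over the general point of $C$, and hence over every point. Take $u=\tau_{f_0}(v)$.
\end{proof}

\begin{lemma} \label{lemma-closure}
Every point $b \in \overline{\Gamma a}$ is $\GL(R)$-conjugate to a generating element of $\Hom(\fg,\fh)$.
\end{lemma}

\begin{proof}
The natural morphism
$$
\Hom(\fg,\fh) \git H \rightarrow \VV \git \GL(R)
$$
is finite (cf. \cite{Vin96}). We recall the argument. Both rings of invariants are graded, so it suffices to show that an element $c \in \Hom(\fg,\fh)$ of the nullcone for $\GL(R)$ lies in the nullcone for $H$. By the Hilbert--Mumford criterion $c(\fg)$ is strictly triangular in some basis of $R$. Thus it generates a subalgebra of $\fh$ consisting of nilpotent elements. This subalgebra lies in the nilradical of a Borel subalgebra, which a cocharacter of $H$ contracts to $0$.

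It follows that the closed $H$-stable set $B=\overline{(G \times H)a}$ has closed image in $\VV \git \GL(R)$. The preimage of this image in $\VV$ contains $\Gamma a$, hence also $b$. So there is a $b' \in B$ with the same $\GL(R)$-invariants as $b$.

View $b$ and $b'$ as module structures on $R$ over the tensor algebra of $\fg$. Modules with the same invariants have isomorphic semisimplifications \cite{Art69}. By Lemma \ref{lemma-limits} and \eqref{irreducible} the module $b'$ is simple, so $b$ and $b'$ are conjugate.
\end{proof}

If $s$ is filtered, it restricts to an idempotent endomorphism of $T_X^j \otimes \sO_M$. Its image $T_M^j = T_M \cap T_X^j$ is thus a subbundle of $T_M$. We will use these subbundles to define a weighted order of vanishing, as is done in sub-Riemannian geometry \cite{Bel96}.

\begin{lemma} \label{lemma-weights}
Assume that $s$ is filtered, and let $m \in M$. There is a filtration $R=R^0 \supset R^1 \supset \dots$, with $R^l=R$ for $l \leq 0$ and $R^l=0$ for $l \gg 0$, such that:
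\begin{enumerate}[\rm (1)]
\item $R^1$ is the hyperplane of sections vanishing at $m$;
\item $a(\xi) R^l \subset R^{l+i}$ for all $\xi \in F_m^i$;
\item for $j \geq 0$, the common kernel of the differentials at $m$ of the sections in $R^{j+1}$ is $T^j_{M,m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a frame $\eta_1, \dots, \eta_n$ of $T_M$ near $m$ and integers $d_p \geq 1$ such that $T_M^j$ is spanned by the $\eta_p$ with $d_p \leq j$. Let $I^l \subset \sO_{M,m}$ be the set of germs $u$ such that
$$
(\eta_{p_1} \cdots \eta_{p_q} u)(m) = 0 \qquad \mbox{whenever } q \geq 0 \mbox{ and } d_{p_1} + \dots + d_{p_q} < l.
$$
Then $I^l=\sO_{M,m}$ for $l \leq 0$, the ideal $I^1$ is maximal, and $\bigcap_l I^l=0$. The definition and the Leibniz rule give
$$
\eta_p I^l \subset I^{l-d_p}, \qquad I^l \cdot I^{l'} \subset I^{l+l'}.
$$
Let $\varepsilon = \eta_1 \wedge \dots \wedge \eta_n$ and set $R^l = R \cap I^l \varepsilon$. Property (1) is clear.

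{\em Proof of (2).} Write $a(\xi) = \sum_p \alpha_p(\xi) \eta_p$, where the $\alpha_p$ are local sections of $\fg^* \otimes \sO_M$. Since $s$ maps $T_X^{d_p-1} \otimes \sO_M$ into $T_M^{d_p-1}$, the form $\alpha_p$ is a section of $A^{d_p} \otimes \sO_M$. By \eqref{transversality}, an iterated derivative of $\alpha_p$ of total weight $c$ lies in $A^{d_p-c}$. So it annihilates $F^i$ whenever $c<i+d_p$. This proves
\begin{equation} \label{coefficients}
\alpha_p(\xi) \in I^{i+d_p} \qquad \mbox{for all } \xi \in F^i_m.
\end{equation}
Define functions $c_p$ by $\mathcal{L}_{\eta_p} \varepsilon = c_p \varepsilon$. The Lie derivative of a local section of $-K_M$ is given by
$$
\mathcal{L}_{f \eta_p}(u \varepsilon) = \big( f \, \eta_p(u) - u \, \eta_p(f) + c_p f u \big) \, \varepsilon.
$$
For $f \in I^{i+d_p}$ and $u \in I^l$, all three terms lie in $I^{l+i}$.

{\em Proof of (3).} By definition the differentials of the elements of $I^{j+1}$ vanish on $T^j_{M,m}$. Hence it suffices to find sections $u_p \varepsilon \in R^{d_p}$, for $p=1,\dots,n$, whose differentials at $m$ are linearly independent.

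Let $\xi_0 \in F^0_m$ be the generator of a cocharacter in $\Lambda_m$. This vector field vanishes at $m$, and its linear part acts on $T^j_{X,m}/T^{j-1}_{X,m}$ by $-j$. Therefore
$$
(\eta_q \alpha_p(\xi_0))(m) = -d_p \delta_{pq} \qquad \mbox{if } d_q \leq d_p,
$$
so the differentials of the functions $\alpha_p(\xi_0)$ are independent at $m$.

For $q=1, \dots, n$ choose $\xi_q \in F_m^{-d_q}$ with $\xi_q(m)=\eta_q(m)$. Let $u_p \varepsilon \in R$ be obtained from $a(\xi_1) \wedge \dots \wedge a(\xi_n)$ by replacing $\xi_p$ with $\xi_0$. Expanding the determinant and using \eqref{coefficients}, we get $u_p \in I^{d_p}$. At $m$, the $p$-th column of the matrix vanishes and the other columns are those of the identity matrix. Hence $u_p$ and $\alpha_p(\xi_0)$ have the same differential at $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
If (b) holds, the splitting $\tau_r \circ s_Z$ from Lemma \ref{lemma-orbits} is filtered. Conversely, let $s$ be a filtered splitting.

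{\em Step 1. The group $K$.}
Let $b \in \overline{\Gamma a}$ be the point given by Lemma \ref{lemma-luna}. Denote by $\hat K$ the identity component of its stabiliser and by $K$ the image of $\hat K$ in $G$. Both groups are reductive.

By Lemma \ref{lemma-closure} we have $b = (1,\gamma_0) b'$ with $b'$ generating. Set $M'=\gamma_0 M \subset \PP(R)$. By \eqref{irreducible} and Schur's lemma, the kernel of $\hat K \rightarrow K$ consists of the scalars in $\GL(R)$. Thus the second projection induces a homomorphism $K \rightarrow \PGL(R)$. If $(g,\gamma) \in \hat K$, then $\gamma$ normalises $b(\fg)$. So this action of $K$ on $\PP(R)$ preserves $M'$, again by \eqref{irreducible}.

{\em Step 2. Cocharacters attached to the points of $M$.}
Let $m \in M$ and $\mu \in \Lambda_m$. Choose a cocharacter $\nu$ of $\GL(R)$ such that the space $R^l$ of Lemma \ref{lemma-weights} is the sum of its weight spaces of weight at least $l$. By Lemma \ref{lemma-weights}(2), the limit of $(\mu(t),\nu(t))a$ for $t \to 0$ exists. Conjugation by $P(\mu) \times P(\nu)$ preserves $\Lambda_m$ and the filtration $R^\bullet$. Hence Lemma \ref{lemma-luna} gives a cocharacter
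$$
\chi_m=(\mu_m,\nu_m): \C^* \rightarrow \hat K
$$
such that $\mu_m \in \Lambda_m$ and $\nu_m$ defines the filtration $R^\bullet$ attached to $m$.

As a point of $\PP(R)$, the point $m$ is the hyperplane $R^1$. Thus $\nu_m$ determines $m$, and $\lim_{t \to \infty} \nu_m(t) y = m$ for all $y$ outside a hyperplane of $\PP(R)$. The variety $M'$ is closed, linearly nondegenerate and stable under $\nu_m$, so it contains $m$. We get $M \subset M'$, and $M=M'$ for dimension reasons.

Consequently $K$ acts on $M$. We write this action as $k * m$, to distinguish it from the action $k \cdot x$ on $X$.

{\em Step 3. The retraction.}
The group $\hat K$ has countably many conjugacy classes of cocharacters. So there is a Zariski dense set $S \subset M$ such that the $\chi_m$ with $m \in S$ are all conjugate in $\hat K$. Fix $o \in S$. Since $K$ contains $\mu_o$, the orbit $Z = K \cdot o \subset X$ is a graded orbit.

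The stabiliser $P_K \subset K$ of $o \in X$ is the image of the parabolic subgroup $P(\chi_o)$ of $\hat K$. The latter preserves the filtration defined by $\nu_o$, so $P_K * o = o$. We obtain a $K$-equivariant morphism
$$
r: Z \rightarrow M, \qquad k \cdot o \mapsto k * o.
$$
Let $m \in S$, and write $\chi_m = \hat k \chi_o \hat k^{-1}$, where $\hat k \in \hat K$ has image $k \in K$. Comparing the first components gives $m = k \cdot o$, and comparing the second components gives $m = k * o$. Hence $m \in Z$ and $r(m)=m$. By density, $M \subset Z$ and $r|_M = \id_M$. In particular $r$ is surjective, so it is a projection $K/P_K \rightarrow K/Q$ with section $M$. Thus $M$ is standard.

{\em Step 4. The filtration.}
Let $m \in S$. The cotangent space of $M$ at $m$ is a quotient of $R^1 \otimes (R/R^1)^*$, equivariantly for $\nu_m$. By Lemma \ref{lemma-weights}(3), the space $T^j_{M,m}$ is therefore the sum of the weight spaces of weight at least $-j$ for the $*$-action of $\mu_m$. The space $T_{Z,m} \cap T^j_{X,m}$ has the same description for the action on $Z$. Since $r$ is equivariant, $\tau_r$ maps the second space into the first. By density this holds at every point of $M$.
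\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary-horizontal}]
A graph in a graded orbit is a retract of this orbit, so it is normal split by Lemma \ref{lemma-orbits}. Conversely, any splitting of $M$ is filtered because $T_M \subset T_X^1$. So $M$ is a section of a projection $r: Z \rightarrow K/Q$.

Write $K$ as an almost direct product $K_1 K_2$, where $K_2$ acts trivially on $K/Q$ and $K_1$ is semisimple and acts with finite kernel. Accordingly $Z=Z_1 \times Z_2$, and $r$ factors through $Z_1=K_1/P_1 \rightarrow K_1/Q_1=K/Q$.

Take a point $m \in M$ as base point, a cocharacter $\mu \in \Lambda_m$ of $K$, and a maximal torus of $K$ containing $\mu$. The map $\tau_r$ is equivariant and is already surjective on $T_{M,m} \subset T^1_{X,m}$. Hence $\mu$ has the single weight $-1$ on the tangent space of $K/Q$.

Suppose that $Q_1 \neq P_1$. Then $Q_1$ contains a root subgroup of negative weight, as well as its opposite. For weight reasons both act trivially on the tangent space. The group they generate is reductive, so it acts trivially on $K/Q$, a contradiction. Thus $Z_1 \simeq K/Q$ and $M$ is a graph. The weights of $\mu$ on $\fk_1$ are $-1,0,1$, so $Z_1$ is Hermitian symmetric.
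\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary-contact}]
Take for $\lambda$ the coroot of the highest root. Then $T_X^1$ is the contact distribution, $T_X^2=T_X$, and a point $x \in X \subset {\bf P}(\fg)$ is the line $F_x^2$. The symplectic orthogonal of $T_M \cap T_X^1$ in $T_X^1 \otimes \sO_M$ is a complement to $T_M$, and it defines a filtered splitting. So $M$ is a section of a projection $Z \rightarrow K/Q$.

Let $m \in M$. Since $Z$ is not tangent to $T_X^1$ at $m$, the weight $-2$ occurs in $\fk$. As $\fk$ is reductive, so does the weight $2$. Hence the line $F^2_m$ lies in a simple factor of $\fk$, and $Z$ is the adjoint variety of this factor.

If $M=Z$ we are done. Otherwise $Z$ has Picard number at least two, so $Z=\PP(T_{\PP^n})$ and $M$ is a section over $\PP^n$. This section is given by a quotient $T_{\PP^n} \rightarrow \sO(l)$, which is the restricted contact form. Thus $l(n+1)/2=n+1$, that is $l=2$. A nowhere vanishing section of $\Omega_{\PP^n}(2)$ is a symplectic form on $\C^{n+1}$, and $M$ is the adjoint variety of the corresponding symplectic group.
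\end{proof}

\section{Totally geodesic submanifolds with moduli}

We use the notation of Theorem \ref{theorem-moduli} and set
$$
\kappa = \frac{k}{n+1} = \frac{e}{N+1} < \frac{1}{2}.
$$
Equip $U=\C^{n+1}$ and $W=\bigwedge^k U$ with their standard Hermitian products, and let $\rho: \mathfrak{gl}(U) \rightarrow \End(W)$ be the natural representation. By the Kempf--Ness theorem \cite{KN79}, every point of ${\bf P}(W) \git \SL(U)$ is represented by a unit vector $w$ such that
\begin{equation} \label{moment}
\langle \rho(x) w, w \rangle = 0 \qquad \mbox{for all } x \in \fsl(U).
\end{equation}
Let $V=w^\perp \simeq \C^N$, and let $\pi: W \rightarrow V$ be the orthogonal projection. We take $G=\SL(V)$. The construction is based on the compression of $\rho$ to $V$:
$$
\phi: \mathfrak{gl}(U) \rightarrow \End(V), \qquad \phi(x) = \pi \circ \rho(x)|_V.
$$
It commutes with taking adjoints, and it maps $\fsl(U)$ to $\fsl(V)$ by \eqref{moment}.

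The map $\phi$ is injective on $\fsl(U)$. Indeed, up to scalars the orbit of any nonzero $x \in \fsl(U)$ has a rank one nilpotent element in its closure. So $\rho(x)$ has rank at least $\binom{n-1}{k-1} > 2$, while compression lowers the rank by at most two.

For a line $\ell \subset U$ let $p_\ell$ be the orthogonal projector onto $\ell$. Then $\rho(p_\ell)$ is the orthogonal projector onto the $e$-dimensional space $S_\ell = \ell \wedge \bigwedge^{k-1} U$. Write $w=w_1+w_2$ with $w_1 \in S_\ell$ and $w_2 \perp S_\ell$. By \eqref{moment} we have $|w_1|^2=\kappa$, so $w \notin S_\ell$ and $S_\ell \not\subset V$. Hence
$$
f_w: {\bf P}(U) \rightarrow X, \qquad \ell \mapsto \big( S_\ell \cap V \subset \pi(S_\ell) \big)
$$
is a morphism. We define $M_w$ to be its image.

\begin{proof}[Proof of Theorem \ref{theorem-moduli}]
{\em Step 1. Proof of (1).}
The Hermitian operator $\phi(p_\ell)$ has the eigenspaces
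$$
E_1 = S_\ell \cap V, \qquad E_2 = \C \, \pi(w_1), \qquad E_3=S_\ell^\perp \cap V,
$$
with eigenvalues $c_1=1$, $c_2=1-\kappa$ and $c_3=0$. These do not depend on $\ell$. Identify $X$ with the set of Hermitian operators $A$ having this spectrum, with multiplicities $e-1$, $1$, $N-e$. Then $f_w(\ell)=\phi(p_\ell)$. Since $\phi$ is injective on $\fsl(U)$, the map $f_w$ is an embedding.

The tangent space of $X$ at $A$ is $\bigoplus_{i<j} \Hom(E_i,E_j)$, and
$$
h(\beta',\beta) = \tr \big( \beta' \, [\beta,A]^* \big) = \sum_{i<j} (c_i-c_j) \tr (\beta'_{ji} \beta_{ji}^*)
$$
is the Kirillov--Kostant K\"ahler metric. It is K\"ahler--Einstein if its class is proportional to $c_1(X)$ \cite[Ch.8]{Bes87}. This holds because
$$
\frac{c_1-c_2}{c_2-c_3} = \frac{\kappa}{1-\kappa} = \frac{\dim E_1+\dim E_2}{\dim E_2 + \dim E_3}.
$$

A tangent vector $y \in \Hom(\ell,\ell^\perp)$ of ${\bf P}(U)$ moves $p_\ell$ with velocity $y+y^*$. A tangent vector $\beta$ of $X$ moves $A$ with velocity $[\beta,A]+[\beta,A]^*$. Comparing the parts that are complex linear in $y$, we get $\phi(y) = [\tau_{f_w}(y),A]$. Hence $\phi(y^*)$ is strictly triangular with respect to the flag $f_w(\ell)$, and
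\begin{equation} \label{orthogonal}
h(\beta',\tau_{f_w}(y)) = \tr \big( \beta' \, \phi(y^*) \big).
\end{equation}

The trace forms identify $\Omega_{{\bf P}(U)}$ and $\Omega_X$ with the bundles of nilradicals in $\fsl(U) \otimes \sO$ and $\fsl(V) \otimes \sO$. The fibre of $\Omega_{{\bf P}(U)}$ at $\ell$ consists of the elements $y^*$. Thus the constant linear map $\phi$ induces a holomorphic injection of vector bundles
$$
\Omega_{M_w} \rightarrow \Omega_X \otimes \sO_{M_w}.
$$
By \eqref{orthogonal}, the annihilator of its image is the orthogonal complement of $T_{M_w}$. This complement is therefore a holomorphic subbundle. So $M_w$ is normal split and its second fundamental form vanishes.

{\em Step 2. The splitting is unique.}
Let $\sQ$ be the tautological quotient bundle on ${\bf P}(U)$, so that $T_{{\bf P}(U)} = \sQ(1)$. The spaces $S_\ell$ form a bundle $S \simeq \bigwedge^{k-1} \sQ \otimes \sO(-1)$, and $W/S \simeq \bigwedge^k \sQ$. The map $f_w$ factors through an open subset of the Grassmannian of $e$-planes in $W$. The map from this subset to $X$ is $\GL(V)$-equivariant, hence a submersion. So $f_w^* T_X$ is a quotient of $S^* \otimes W/S$, and
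$$
\Hom(f_w^* T_X, T_{{\bf P}(U)}) \subset H^0 \big( {\bf P}(U), \textstyle\bigwedge^k \sQ^* \otimes \bigwedge^{k-1} \sQ \otimes \sQ \big).
$$
The bundle on the right is a direct sum of Schur powers of $\sQ$ of total degree zero. By the Borel--Weil theorem only the trivial one has sections, and it occurs once. Thus $M_w$ has exactly one splitting $s$.

{\em Step 3. The Lie algebra $\fl$ generated by $\phi(\fsl(U))$ is $\fsl(V)$.}
Let $x,y \in \fsl(U)$ be Hermitian, and set $u=\rho(x)w$ and $v=\rho(y)w$. By \eqref{moment} these vectors lie in $V$ and $\langle u,v \rangle$ is real. Since $\pi = \id - ww^*$, we have
$$
\phi([x,y]) - [\phi(x),\phi(y)] = uv^*-vu^*.
$$
So $\fl$ contains an orthogonal Lie algebra $\mathfrak{so}(E)$, acting in the standard way on $E=\rho(\fsl(U))w$ and trivially on $E^\perp$. We have $\dim E \geq n \geq 3$, because proper subalgebras of $\fsl(U)$ have codimension at least $n$.

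The algebra $\fl$ is stable under adjoints. If $V$ were reducible, it would thus be an orthogonal sum of two nonzero submodules. One of them would contain $E$, and the other one, say $V'$, would be orthogonal to $E$. Then $\rho(x)V' \perp w$ for all $x \in \fsl(U)$, so $\rho(x)V'=\phi(x)V' \subset V'$. This contradicts the irreducibility of $W$. Hence $\fl \subset \fsl(V)$ is irreducible, and therefore semisimple.

By a theorem of Kostant \cite[Thm.1.2]{Kat90}, an irreducible semisimple subalgebra of $\End(V)$ that contains ${\rm diag}(1,0,\dots,0,-1)$ is $\fsl(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. The algebra $\mathfrak{so}(E)$ contains such an element. In the last two cases all the elements of $\fl$ would have a spectrum symmetric about $0$. Yet $\phi(p_\ell - \frac{1}{n+1} \id)$ has largest eigenvalue $1-\kappa$ and smallest eigenvalue $-\kappa$. So $\fl=\fsl(V)$.

{\em Step 4. Proof of (2).}
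Let $M_w \subset Z$, where $Z$ is a graded orbit of $K$ for some choice of $\lambda$. Composing \eqref{splitting-orbit} with the restriction of $s$ to $T_Z$ gives a splitting, which equals $s$ by Step 2. Hence $s$ kills the vector fields in $\fk^\perp$. By Step 1 this means that $\fk^\perp$ is orthogonal to all the elements $\phi(y^*)$ for the trace form. As $\ell$ varies the $y^*$ span $\fsl(U)$, so $\phi(\fsl(U)) \subset \fk$. By Step 3 we get $K=G$ and $Z=X$. Finally $M_w$ is not standard, because any $G/Q$ of positive dimension has dimension at least $N-1>n$.

{\em Step 5. Proof of (3).}
We have $H^0({\bf P}(U),\bigwedge^k \sQ)=W$, and the tautological bundle $V/V_e$ pulls back under $f_w$ to
$$
\sE_w = \textstyle\bigwedge^k \sQ \, / \, \sO \cdot w.
$$
Since $e-1 \neq N-e$, every automorphism of $X$ is induced by a linear map \cite{Dem77}. If one of them sends $M_w$ onto $M_{w'}$, there is thus a $\gamma \in \SL(U)$ such that $\sE_w \simeq \sE_{\gamma w'}$. By Bott's formula
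$$
{\rm Ext}^1(\textstyle\bigwedge^k \sQ, \sO) = H^1({\bf P}(U),\Omega^k(k))=0,
$$
so this isomorphism lifts to a nonzero endomorphism of the simple bundle $\bigwedge^k \sQ$. The lift is a scalar, so $w$ and $\gamma w'$ are proportional.
\end{proof}

\begin{remark} \label{remark-picard}
The moduli do not disappear when the ambient space has Picard number one. Let $X'$ be the Grassmannian of isotropic subspaces of dimension $N-1$ in the symplectic space $V \oplus V^*$. The map
$$
(V_{e-1} \subset V_e) \mapsto V_{e-1} \oplus (V/V_e)^*
$$
embeds $X$ in $X'$ as a graded orbit of $\GL(V)$, so $M_w$ is normal split in $X'$. The restriction of the tautological subbundle to $M_w$ has $\sE_w^*$ as a direct summand, and $\sE_w$ is simple by the lifting argument of Step 5. By the Krull--Schmidt theorem and Step 5, each $\Aut(X')$-orbit of submanifolds contains $M_w$ for only finitely many points $[w]$.
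\end{remark}

\begin{thebibliography}{BMRT13}

\bibitem[Art69]{Art69} M.~Artin, {\em On Azumaya algebras and finite dimensional representations of rings}, J. Algebra {\bf 11} (1969), 532--563.

\bibitem[BMRT13]{BMRT13} M.~Bate, B.~Martin, G.~R\"ohrle and R.~Tange, {\em Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. {\bf 365} (2013), 3643--3673.

\bibitem[Bel96]{Bel96} A.~Bella\"{\i}che, {\em The tangent space in sub-Riemannian geometry}, Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996, 1--78.

\bibitem[Bes87]{Bes87} A.~Besse, {\em Einstein manifolds}, Springer, 1987.

\bibitem[Dem77]{Dem77} M.~Demazure, {\em Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. {\bf 39} (1977), 179--186.

\bibitem[Din22]{Din22} C.~Ding, {\em Splitting submanifolds in rational homogeneous spaces of Picard number one}, Math. Z. (2022), arXiv:2012.14741.

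\bibitem[Dyn52]{Dyn52} E.~B.~Dynkin, {\em Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik {\bf 30} (1952), 349--462.

\bibitem[FH22]{FH22} E.~Floris and A.~H\"oring, {\em Normal split submanifolds of rational homogeneous spaces}, arXiv:2210.13071.

\bibitem[FH24]{FH24} E.~Floris and A.~H\"oring, {\em Normal split divisors in rational homogeneous spaces}, arXiv:2412.15953.

\bibitem[Gra69]{Gra69} A.~Gray, {\em A note on manifolds whose holonomy group is a subgroup of ${\rm Sp}(n) \cdot {\rm Sp}(1)$}, Michigan Math. J. {\bf 16} (1969), 125--128.

\bibitem[Jah05]{Jah05} P.~Jahnke, {\em Submanifolds with splitting tangent sequence}, Math. Z. {\bf 251} (2005), 491--507.

\bibitem[Kat90]{Kat90} N.~Katz, {\em Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem[KN79]{KN79} G.~Kempf and L.~Ness, {\em The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

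\bibitem[Lun73]{Lun73} D.~Luna, {\em Slices \'etales}, M\'em. Soc. Math. France {\bf 33} (1973), 81--105.

\bibitem[OSu15]{OSu15} P.~O'Sullivan, {\em Principal bundles under reductive groups}, arXiv:1506.07828.

\bibitem[vdV59]{vdV59} A.~van de Ven, {\em A property of algebraic varieties in complex projective spaces}, Colloque G\'eom. Diff. Globale (Bruxelles, 1958), Louvain, 1959, 151--152.

\bibitem[Vin96]{Vin96} E.~B.~Vinberg, {\em On invariants of a set of matrices}, J. Lie Theory {\bf 6} (1996), 249--269.

\end{thebibliography}

\end{document}
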